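\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Open Question}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{earlier}{Theorem 3 of \cite{AC}, restated}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xD}{\mathcal{D}}
\newcommand{\VR}{\mathrm{VR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Evasion Paths from Connectivity Graphs\\ and Cyclic Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sensors covering unit disks move in a planar domain without knowing their positions. Adams and Carlsson decide whether an intruder can avoid them from the time-varying alpha complex and the cyclic orderings of neighbors, provided that the covered region stays connected. We replace the alpha complex by the connectivity graph. This graph and the cyclic orderings decide exactly, and in polynomial time, whether an intruder can avoid the shadow of the Vietoris--Rips complex. They therefore solve the evasion problem up to a factor of $2/\sqrt3$ in the sensing radius, and this factor is optimal. The covered region may be disconnected: it suffices that the network be connected at the range where orderings are measured. Under the same hypothesis, knowing the triple overlaps removes the factor. In dimension $d$, local orientation data at twice the overlap distance give the factor $\sqrt{2d/(d+1)}$.
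\end{abstract}

\section{Introduction}

A coordinate-free sensor network tries to answer a global question about a domain without knowing where its sensors are. In the evasion problem of de~Silva and Ghrist \cite{dSG}, the sensors cover balls and move continuously. One asks whether an arbitrarily fast intruder can stay outside all of the balls.

For planar networks there are two kinds of answer. The criterion of \cite{dSG} needs only the connectivity graph, which records the overlapping pairs, but it can fail to certify a network that catches every intruder. The criterion of Adams and Carlsson \cite[Theorem~3]{AC} is necessary and sufficient. Besides the cyclic ordering of the neighbors of each sensor, it needs the alpha complex, which is obtained by measuring distances. It also needs the covered region to be connected.

Our main result, Theorem~\ref{T:main}, is a two-sided criterion that uses neither distances nor higher overlaps. Graphs and cyclic orderings determine whether an intruder can avoid the convex hulls of all cliques of the connectivity graph. If it can, then there is an evasion path. If it cannot, then sensors of radius $2/\sqrt3\approx1.155$ catch every intruder. No criterion with this input achieves a smaller radius. The theorem allows the orderings to be measured at any radio range $R\geq2$, and it asks only that the sensors be connected at that range. It assumes neither general position nor a finite number of combinatorial changes. When there are finitely many changes, it gives a streaming polynomial-time algorithm.

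Section~\ref{S:problem} sets up the problem, and Section~\ref{S:earlier} reviews earlier work. In Section~\ref{S:winding} we describe holes by their winding numbers. Section~\ref{S:flips} studies the triangles whose orientation the sensors cannot measure, and Section~\ref{S:main} proves the main theorem. In Section~\ref{S:cech} we deduce an exact criterion for disconnected covered regions when the \v Cech complex is known. Section~\ref{S:higher} treats higher dimensions, and Section~\ref{S:conclusions} says what remains open.

\section{The Evasion Problem}\label{S:problem}

Let $\xD\subset\R^d$, with $d\geq2$, be homeomorphic to a closed ball. Let $S$ be a finite set of sensors, each a continuous path $I=[0,1]\to\xD$, no two of which collide. We write $|ab|$ for Euclidean distance, and we call a pair of sensors \emph{short} if $|ab|\leq2$. At time $t$ we have the following objects.
\begin{itemize}
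\item The \emph{covered region} $X(t)\subset\R^d$ is the union of the closed unit balls about the sensors. The \emph{\v Cech complex} $C(t)$ is the nerve of these balls.
\item The \emph{connectivity graph} $G(t)$ has the short pairs as edges. The \emph{Vietoris--Rips complex} $\VR(t)$ has the cliques of $G(t)$ as simplices.
\item The \emph{shadow} $\Sigma(t)\subset\R^d$ is the union of the convex hulls of these cliques.
\end{itemize}
The balls of some immobile fence sensors cover $\partial\xD$. We are given a $(d-1)$-cycle $F$ in their \v Cech complex that represents $\partial\xD$; in the plane, $F$ is a walk once around the fence. Thus $F$ winds once around each uncovered point of $\xD$ and zero times around every other uncovered point.

\begin{definition}
For $\lambda\geq1$, a \emph{$\lambda$-evasion path} is a continuous map $x\colon I\to\xD$ that stays at distance greater than $\lambda$ from every sensor. An \emph{evasion path} is a $1$-evasion path. A \emph{shadow evasion path} is a continuous map $x\colon I\to\R^d$ such that $x(t)\notin\Sigma(t)$ and $F$ has odd winding number around $x(t)$ for all $t$.
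\end{definition}

Let $y=\sum\alpha_ip_i$ be a convex combination, and put $V=\sum\alpha_i|p_iy|^2$. Every point $a$ satisfies
\begin{equation}\label{E:variance}
\sum\alpha_i|p_ia|^2=|ya|^2+V.
\end{equation}
If the $p_i$ form a clique with at most $d+1$ vertices, then averaging over $a=p_j$ gives $2V\leq4(1-\sum\alpha_i^2)\leq4d/(d+1)$. Hence each point of the shadow lies within Jung's constant
\[\theta_d=\sqrt{2d/(d+1)}\]
of a sensor, and every $\theta_d$-evasion path is a shadow evasion path. Note that $\theta_2=2/\sqrt3$.

\begin{definition}
Fix a \emph{radio range} $R\in[2,\infty]$. The \emph{radio graph} $H(t)$ joins sensors at distance at most $R$, which we call \emph{neighbors}. In the plane, the \emph{cyclic ordering} at a sensor lists its neighbors in counterclockwise order, with neighbors on a common ray recorded as tied.
\end{definition}

The case $R=2$, where $H=G$, is the setting of \cite{AC}. We say that certain data \emph{determine} a property if two networks sharing $S$, $F$, and these data either both have the property or both lack it.

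\section{Earlier Work}\label{S:earlier}

In our normalization, Theorem~7 of \cite{dSG} gives a homological condition on the planar complexes $\VR(t)$ that excludes a $\theta_2$-evasion path. Adams and Carlsson recast its \v Cech version in terms of zigzag persistence. They also show that even the time-varying \v Cech complex does not determine whether an evasion path exists \cite[Section~7]{AC}, so some further information is needed. Their positive result is as follows.

\begin{earlier}
Consider a planar network whose covered region is always connected and whose alpha complex changes by finitely many elementary moves. The alpha complexes and the cyclic orderings of their edges at each vertex determine whether an evasion path exists.
\end{earlier}

They show that connectedness cannot be omitted when only overlapping sensors see each other, and they ask whether \v Cech complexes can replace alpha complexes. Their Appendix~B notes that shadows give one-sided information about evasion, but gives no way to decide whether the shadow can be avoided.

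Adams, Ghosh, Mask, Ott, and Williams \cite{AGMOW} implement the theorem above. They handle disconnected networks by switching off the sensors that lose contact, which changes the covered region. Ghrist and Krishnan \cite{GK}, Carlsson and Filippenko \cite{CF}, and Carlsson, Filippenko, and Mackey \cite{CFM} give necessary and sufficient criteria in general dimension. As discussed in \cite{AGMOW} for the first two, the inputs are topological invariants that are not derived from minimal local measurements.

Several static results are close to our methods. Ghrist, Lipsky, Poduri, and Sukhatme \cite{GLPS} use cyclic orderings to decide whether a cycle surrounds a node. Aichholzer et al.\ \cite{ACKLV} study which triangle orientations are determined by cyclic orderings when $R=\infty$. Bruck, Gao, and Jiang \cite{BGJ} extract a planar subgraph from exact angles, and they use a linear program for localization. Finally, we rely on a theorem of Chambers, de~Silva, Erickson, and Ghrist \cite[Theorem~3.1 and Proposition~5.1]{CdSEG}: \emph{for every finite planar point set, the affine projection $\VR\to\Sigma$ is a bijection on components and an isomorphism on their fundamental groups.}

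\section{Winding Classes}\label{S:winding}

Fix a time. Let $(K,Z)$ denote either $(C,X)$ or, when $d=2$, the pair $(\VR,\Sigma)$. In both cases the affine map $K\to Z$ is an isomorphism on $H_{d-1}$. For the shadow this follows from the theorem just quoted. For the covered region it follows from the nerve lemma, since the affine map and the nerve equivalence both carry each simplex into the star-shaped union of the balls at its vertices, and so are homotopic.

Put $K^*=\Hom(H_{d-1}(K),\Z)$. A point $x\notin Z$ has a \emph{winding class} $w_x\in K^*$, which sends a cycle to its winding number around $x$. Let $W(K)$ be the set of these classes. We call each component of $\R^d\setminus Z$ a \emph{hole}. The class $w_x$ depends only on the hole containing $x$. By Alexander duality \cite[Section~3.3]{Hatcher}, \emph{the unbounded hole has class zero, and the classes of the bounded holes form a basis of $K^*$.} The same notation and facts apply to any complex embedded in $\R^d$.

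Let $\Delta(K)$ be the set of reductions modulo $2$ of the differences $w-w'$, with $w,w'\in W(K)$, that are odd on $F$. For $t'$ near $t$ we have $K(t')\subset K(t)$. A family $h(t)\in\Delta(K(t))$, $t\in I$, is \emph{consistent} if for every $t$, the class $h(t')$ is the restriction of $h(t)$ for all $t'$ near $t$.

\begin{lemma}\label{L:dynamic}
For $K=C$, a consistent family exists if and only if there is an evasion path. For $K=\VR$ and $d=2$, one exists if and only if there is a shadow evasion path.
\end{lemma}

\begin{proof}
A path $x$ gives the consistent family $w_{x(t)}-0$. Conversely, let $h$ be consistent. By the basis property, $h(t)$ comes from a unique unordered pair of holes. Exactly one of them, say $U(t)$, has odd winding number for $F$. Choose $x\in U(t)$ and $y$ in the other hole. For $t'$ near $t$ these points avoid $Z(t')$, and their winding classes are the restrictions of those at time $t$. Consistency gives $x\in U(t')$.

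By compactness there are times $0=t_0<\dots<t_n=1$ and points $x_i$ with $x_i\in U(t)$ throughout $[t_{i-1},t_i]$. A path from $x_i$ to $x_{i+1}$ in $U(t_i)$ avoids $Z(t)$ for $t$ near $t_i$. The intruder waits at $x_i$ and then runs along this path.
\end{proof}

For the rest of this section $d=2$, so that $\VR^*\subset C^*\subset G^*$. A spanning subgraph $\Gamma\subset G$ is a \emph{plane model} of $K$ if its straight-line drawing is an embedding and $H_1(\Gamma)\to H_1(K)$ is onto. In that case $K^*\subset\Gamma^*$.

\begin{lemma}\label{L:model}
If $\Gamma$ is a plane model of $K$, then $W(K)=W(\Gamma)\cap K^*$. Two distinct elements of $W(\Gamma)$ have their difference in $K^*$ if and only if both lie in $W(K)$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is drawn inside $Z$, we have $W(K)\subset W(\Gamma)$. Thus $K^*$ is spanned by the subset $W(K)\setminus\{0\}$ of the basis $W(\Gamma)\setminus\{0\}$ of $\Gamma^*$. Both claims follow.
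\end{proof}

The next observation is standard; compare \cite[Proposition~2.1]{CdSEG}.

\begin{lemma}\label{L:apex}
If two segments meet, then an endpoint of one lies in the closed disk having the other as a diameter.
\end{lemma}

\begin{proof}
Let $ab$ and $pq$ meet at $y$, and suppose $p$ is the endpoint nearest to $y$. The disk with center $y$ and radius $\min(|ya|,|yb|)$ contains $p$ and lies in the disk with diameter $ab$.
\end{proof}

The \emph{Gabriel graph} \cite{GS} consists of the short edges whose closed diametral disks contain no third sensor. It is embedded by Lemma~\ref{L:apex}. Every other short edge is homologous, across a \v Cech triangle, to two strictly shorter edges. So the Gabriel graph is a plane model of both $C$ and $\VR$, and Lemma~\ref{L:model} gives
\begin{equation}\label{E:large}
W(\VR)=W(C)\cap\VR^*.
\end{equation}
Combining this with Lemma~\ref{L:dynamic} and Section~\ref{S:problem}, we obtain implications between the existence of the three kinds of path:
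\begin{equation}\label{E:sandwich}
\theta_2\text{-evasion path}\ \Longrightarrow\ \text{shadow evasion path}\ \Longrightarrow\ \text{evasion path}.
\end{equation}

We will use two ways of simplifying a network. First, a sensor $v$ is \emph{dominated} in $K$ by $m\neq v$ if $\sigma\cup\{m\}\in K$ whenever $v\in\sigma\in K$. Then $v\mapsto m$ is a deformation retraction onto $K-v$ \cite{BM}. Deleting $v$ does not change $W(K)$, because $W(K)\subset W(K-v)$ and both sets have $1+\operatorname{rank}K^*$ elements.

Second, each component $Y$ of $G$ has its own pair $(K_Y,Z_Y)$. The sets $Z_Y$ are compact, connected, and disjoint, and $K^*=\bigoplus K_Y^*$. Define $w_Y\in\VR^*$ to be zero on the cycles of $Y$, and to be the winding number around any sensor of $Y$ on the cycles of the other components. Then
\begin{equation}\label{E:components}
W(K)=\bigcup_Y\bigl(W(K_Y)+w_Y\bigr).
\end{equation}
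Indeed, every hole of $Z$ has points arbitrarily close to some $Z_Y$, and every hole of $Z_Y$ has points arbitrarily close to $Z_Y$.

\section{Flipped Triangles}\label{S:flips}

Let $P$ and $P'$ be two planar placements of $S$ with the same graphs $G$ and $H$ and the same cyclic orderings. Ties show which triangles of $H$ are collinear and which vertex is in the middle. A noncollinear triangle of $H$ is \emph{flipped} if it has opposite orientations in $P$ and $P'$. Such triangles can occur, and they prevent the sensors from knowing which edges cross. We show that the ones that matter have a vertex that can be deleted.

Triangles are closed and solid. The \emph{cone} of a triangle $T$ at a vertex is the closed convex cone spanned by the two sides there. A point in two of the cones lies in $T$, and a further sensor lying in $T$ is a neighbor of all three vertices.

\begin{lemma}\label{L:flip}
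Let $T=abc$ be flipped, and let $u$ be a fourth sensor.
\begin{enumerate}
\item[(i)] If $u$ is a neighbor of $a$, then it lies in the cone at $a$ in at least one placement. If it is interior to this cone in one placement, then it is outside the cone in the other.
\item[(ii)] If $u$ is a neighbor of $a$ and $b$ and lies in $T$ in neither placement, then $uab$ is flipped.
\item[(iii)] Suppose $u$ is a neighbor of all three vertices. Then $u$ lies on the same edge of $T$ in both placements, or is interior to $T$ in one of them. In the latter case some vertex, say $a$, is interior to $ubc$ in the other placement, and $ubc$ is flipped.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cone runs counterclockwise from $b$ to $c$ in one placement, and from $c$ to $b$ in the other.

(ii) By (i), $u$ lies in the cone at $a$ in one placement and in the cone at $b$ in the other. In both, it lies in the closed half-plane of $ab$ containing $c$. It is not on the line $ab$: if, say, $b$ were between $a$ and $u$, then $u$ would lie in the cone at $b$ in neither placement. So $uab$ is oriented like $cab$ in both.

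(iii) In some placement $u$ lies in two cones, and hence in $T$. Lying on an edge is recorded by ties. If $u$ is interior, then by (i) it is outside all three cones in the other placement. There two of its barycentric coordinates are negative, say those of $b$ and $c$, so $a$ is interior to $ubc$. Thus $ubc$ is oriented like $abc$ in both placements.
\end{proof}

\begin{lemma}\label{L:redundant}
Let $T$ be a flipped triangle with at least two short sides. Then $T$ has distinct vertices $v$ and $m$ such that, for both $\rho=2$ and $\rho=R$, every sensor within distance $\rho$ of $v$ is within distance $\rho$ of $m$. Moreover, the angle of $T$ at $v$ is acute in both placements.
\end{lemma}

\begin{proof}
We use the following fact about a triangle $abc$:
\begin{equation}\label{E:angles}
\text{if $u\notin abc$ lies in the cone at $a$ and $|ub|>|ua|$, then $\angle a>\angle b$.}
\end{equation}
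Indeed, the segment $au$ meets $bc$ at a point $y$, and $|uy|+|yb|\geq|ub|>|uy|+|ya|$. Hence $|yb|>|ya|$, which gives $\angle a\geq\angle yab>\angle b$.

Choose vertices $m$ and $m'$ with largest angles in $P$ and $P'$ respectively. Let $v$ be a vertex different from both, and write $T=vmc$. The angle at $v$ is acute in both placements. The sides at $m$ are the two shortest in $P$, so they are short. Hence $T$ lies within distance $2$ of $m$ in both placements.

Suppose a sensor $u$ has $|uv|\leq\rho<|um|$. This holds in both placements, so $u$ lies in $T$ in neither. By \eqref{E:angles}, $u$ is not in the cone at $v$ in $P$. It is therefore in that cone in $P'$. If $|uc|>\rho$, then \eqref{E:angles} makes the angle at $v$ strictly the largest in $P'$, contrary to $v\neq m'$. So $|uc|\leq\rho<|um|$, and the reasoning just applied to $v$ puts $u$ in the cone at $c$ in $P'$. Then $u\in T$ in $P'$, a contradiction.
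\end{proof}

Two edges \emph{cross} if they meet transversally at a point interior to both. A crossing of directed edges has a sign.

\begin{lemma}\label{L:cross}
Suppose two edges of $H$ cross in $P$. If their endpoints form a clique of $H$, or if three of the endpoints span a triangle of $H$ that is not flipped, then the edges cross in $P'$ with the same sign.
\end{lemma}

\begin{proof}
The endpoints are in strictly convex position in $P$. If they form a clique, then Lemma~\ref{L:flip}(iii) shows that none of their triangles is flipped, and we are done. Otherwise name the edges $ab$ and $pq$ so that the given triangle is $bpq$. The sensor $a$ is interior to its cone at $b$ in $P$, and hence in $P'$. It does not lie in the triangle in $P'$, since the four sensors are not a clique. So $ab$ crosses $pq$ in $P'$, with sign given by the orientation of $bpq$.
\end{proof}

\section{Sensors Measuring Graphs and Cyclic Orderings}\label{S:main}

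Primes denote objects belonging to the placement $P'$.

\begin{proposition}\label{P:static}
Let $d=2$ and let $H$ be connected. From $G$, $H$, and the cyclic orderings one can compute all differences of elements of $W(\VR)$ in time polynomial in $|S|$. If $P$ and $P'$ share these data, then there is $\gamma\in\VR^*$ such that $W'(\VR)=W(\VR)+\gamma$ and, for each component $Y$ of $G$, we have $w'_Y=w_Y+\gamma$ on the cycles outside $Y$.
\end{proposition}

\begin{proof}
\emph{Step 1: delete sensors.} Suppose there are $v\neq m$ such that, for both $\rho=2$ and $\rho=R$, every sensor within $\rho$ of $v$ is within $\rho$ of $m$. Then $v$ is dominated by $m$ in $\VR$. Deleting $v$ keeps $H$ connected, and it preserves $W(\VR)$ and the classes $w_Y$. Repeat until no such pair remains.

\emph{Step 2: orient triangles.} Let $T$ be a noncollinear triangle of $H$ with at least two short sides. For each ordered pair of its vertices, choose a sensor showing that the condition of Step~1 fails. Together with $T$ this gives at most nine sensors. By Lemma~\ref{L:redundant}, their data determine the orientation of $T$. We can therefore read it from a fixed finite table.

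\emph{Step 3: find crossings.} Suppose that $ab\in H$ crosses $pq\in G$. The triangle inequality gives
\begin{equation}\label{E:quad}
|aq|+|bp|<|ab|+|pq|,\qquad |ap|+|bq|<|ab|+|pq|,
\end{equation}
and $|ab|+|pq|\leq R+2$. If the endpoints are not a clique of $H$, label them so that $|aq|>R$. Then $bp$ is short. Also, either $bq\in H$ or $ap$ is short. So $bpq$ or $abp$ is a triangle of $H$ with two short sides, and its orientation is known. By Lemma~\ref{L:cross}, we can list all crossings between edges of $H$ and edges of $G$, with their signs, by inspecting four sensors at a time.

\emph{Step 4: find a plane model.} Find a number $\ell(ab)$ for each pair of sensors, subject to these conditions:
\begin{itemize}
\item $\ell(ab)\leq2$ if $ab$ is short, and $\ell(ab)>2$ otherwise;
\item $\ell(ac),\ell(bc)<\ell(ab)$ if the sensor $c$ is interior to the short edge $ab$;
\item the inequalities \eqref{E:quad} hold for $\ell$ whenever two short edges cross.
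\end{itemize}
These are known linear inequalities, and the true distances satisfy them. Linear programming finds a solution in polynomial time. Let $\Gamma$ consist of the short edges $ab$ for which no third sensor $c$ has $\ell(ac),\ell(bc)<\ell(ab)$. This is the relative neighborhood rule of \cite{Toussaint}, applied to $\ell$. Each omitted short edge is homologous in $\VR$ to two short edges with smaller $\ell$, so $H_1(\Gamma)\to H_1(\VR)$ is onto.

No edge of $\Gamma$ has a sensor in its interior. Suppose that $ab,pq\in\Gamma$ cross, with $\ell(ab)\geq\ell(pq)$. Since $p$ does not eliminate $ab$, we may assume $\ell(ap)\geq\ell(ab)$. Then $\ell(bq)<\ell(pq)$ by \eqref{E:quad}. Since $b$ does not eliminate $pq$, we get $\ell(bp)\geq\ell(pq)$, and then $\ell(aq)<\ell(ab)$ by \eqref{E:quad}. Now $q$ eliminates $ab$, a contradiction. Thus $\Gamma$ is a plane model of $\VR$ in every placement with these data.

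\emph{Step 5: propagate winding numbers.} Let $H_0\supset\Gamma$ consist of the edges of $H$ with no sensor in their interiors. This graph is known from the ties, and it is connected. A \emph{corner} $\kappa$ is a sector between consecutive edges of $H_0$ at a sensor. Let $w_\kappa\in\Gamma^*$ be the winding class of the points of $\kappa$ near that sensor. Every hole of $\Gamma$ contains such points, so the classes $w_\kappa$ make up $W(\Gamma)$.

Passing from the right of a directed edge to its left raises the winding number of a cycle by the coefficient of that edge. This gives the difference between the classes of consecutive corners at a sensor. With Step~3, it also gives the difference between the corners at the two ends of the left side of an edge of $H_0$. Since $H_0$ is connected, we obtain every difference $w_\kappa-w_{\tilde\kappa}$. By Lemma~\ref{L:model}, those lying in $\VR^*$ are exactly the differences of elements of $W(\VR)$. Linear algebra selects them.

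Finally, carry out the same steps for $P$ and $P'$. Then $w'_\kappa=w_\kappa+\gamma$ for a single $\gamma\in\Gamma^*$. If $\VR^*=0$, the last assertion holds trivially with $0$ in place of $\gamma$. Otherwise $W(\VR)$ has at least two elements, so Lemma~\ref{L:model} identifies it inside $W(\Gamma)$ using differences alone. Hence $W'(\VR)=W(\VR)+\gamma$, and in particular $\gamma\in\VR^*$. A corner at a sensor of $Y$ has class $w_Y$ on the cycles outside $Y$, which gives the formula for $w'_Y$.
\end{proof}

\begin{theorem}\label{T:main}
Let $R\in[2,\infty]$, and consider planar networks whose radio graph is connected at each time. The data are the time-varying graphs $G$ and $H$ and the cyclic orderings.
\begin{enumerate}
\item[(a)] The data determine whether a shadow evasion path exists. If one does, then there is an evasion path. If none does, then there is no $(2/\sqrt3)$-evasion path.
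\item[(b)] If $G$ changes at only $n$ times, then a streaming algorithm decides between these cases in time $n+1$ times a polynomial in $|S|$.
\item[(c)] The constant is optimal. For every $1\leq\lambda<2/\sqrt3$ there are two networks with the same domain, fence, and data, one with a $\lambda$-evasion path and the other with no evasion path.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Proposition~\ref{P:static} determines $\Delta(t)=\Delta(\VR(t))$ for every $t$. Apply Lemma~\ref{L:dynamic} and \eqref{E:sandwich}.

(b) Cut $I$ at the times $t_i$ when $G$ changes, including the endpoints, and choose $s_i\in(t_i,t_{i+1})$. On this open interval $W(\VR(t))$ is constant, since its elements persist to nearby times and their number is fixed. So a consistent family is a compatible choice of elements in the diagram of restriction maps
\[\Delta(t_0)\to\Delta(s_0)\leftarrow\Delta(t_1)\to\Delta(s_1)\leftarrow\cdots.\]
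Start with all of $\Delta(t_0)$, and alternately take images and preimages. A consistent family exists exactly when the last set is nonempty. Each stage takes polynomial time and uses only the preceding stage.

(c) Let $\xD$ be an equilateral triangle of side $2$. Put fence sensors at its vertices and one more immobile sensor in its interior. Both graphs are complete, and the cyclic orderings do not depend on where the fourth sensor is. The fence covers everything outside the triangle of edge midpoints, so $\xD$ is covered when the fourth sensor is at the center. When it is near enough to a vertex, the center is at distance greater than $\lambda$ from all four sensors.
\end{proof}

\begin{remark}
It is enough that, at each time, the components $Y$ of $G$ with $H_1(\VR_Y)\neq0$ lie in one component of $H$. Deleting the other components of $H$ changes neither $\VR^*$ nor $W(\VR)$, by the counting argument used for dominated sensors.
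\end{remark}

\section{Disconnected Networks Measuring \v Cech Complexes}\label{S:cech}

By \eqref{E:large}, the holes that Theorem~\ref{T:main} ignores lie inside triangles of $G$. We now recover them from the \v Cech complex, using Proposition~\ref{P:static} to locate the components of the covered region relative to one another.

In the next two lemmas $R=2$, and $P$ and $P'$ have the same \v Cech complex and the same cyclic orderings. Note that a triangle of $G$ that is not acute is a \v Cech triangle.

\begin{lemma}\label{L:cechdom}
If a \v Cech triangle is flipped, then some sensor is dominated in $C$.
\end{lemma}

\begin{proof}
We first claim that if $T=abc$ is a flipped \v Cech triangle, and $u,u'$ are sensors within distance $2$ of all its vertices, then $\{a,b,c,u,u'\}\in C$. This is clear if both lie in $T$ in one placement. Otherwise, by Lemma~\ref{L:flip}(iii), we may assume that $u$ is interior to $T$ in $P$, while $u'\in T\subset ubc$ in $P'$. The placement $P$ shows that $ubc$ is a \v Cech triangle, and in $P'$ it contains all five sensors. This proves the claim.

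Now write $T=vmc$ as in Lemma~\ref{L:redundant}. We show that $m$ dominates $v$. By Helly's theorem it suffices to prove $\{v,m,u,u'\}\in C$ whenever $\{v,u,u'\}\in C$, with repetitions allowed. Both $u$ and $u'$ are within distance $2$ of $m$. If both are within distance $2$ of $c$, apply the claim to $T$.

Otherwise, say $|uc|>2$. Then $vmu$ is flipped by Lemma~\ref{L:flip}(ii). In one placement $u$ lies in the cone at $v$, so $vu$ meets $mc$. The endpoint given by Lemma~\ref{L:apex} is neither $u$ nor $c$, since $|uc|>2$. It is not $v$, since the angle there is acute. So $m$ lies in the disk with diameter $vu$, and $vmu$ is a \v Cech triangle. Apply the claim to $vmu$.
\end{proof}

If no \v Cech triangle is flipped, then Lemmas~\ref{L:apex} and~\ref{L:cross} show that $P$ and $P'$ have the same signed crossings.

\begin{lemma}\label{L:exception}
Suppose that $G$ is connected and some triangle is flipped, but no \v Cech triangle is flipped. Then $\VR^*=0$ and $C^*$ has rank at most one.
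\end{lemma}

\begin{proof}
Every flipped triangle is acute in both placements. Let $T=abc$ be flipped, and let $u$ be a fourth sensor adjacent to $a$. Suppose $u$ is not adjacent to both $b$ and $c$. Then it lies in $T$ in neither placement, and in one of them $au$ meets $bc$. The endpoint given by Lemma~\ref{L:apex} is neither $a$ nor $u$, so we may take it to be $b$. Then $uab$ is a \v Cech triangle, and it is flipped by Lemma~\ref{L:flip}(ii). This is excluded.

So $u$ is adjacent to all three vertices. It is not on an edge of $T$, for it would cut $T$ into two flipped triangles that are not both acute. Hence the second case of Lemma~\ref{L:flip}(iii) holds, and after relabeling $ubc$ is flipped. Applying the first paragraph to $ubc$, every other neighbor of $u$ is adjacent to $b$ and $c$, and so to all of $T$. By connectedness, every sensor other than $a,b,c$ is adjacent to all of $T$. Thus $\VR$ is a cone and $\VR^*=0$.

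By Lemma~\ref{L:flip}(iii), a flipped triangle that is maximal under inclusion in $P$ contains all the sensors, and therefore all the bounded holes of $X$. Now choose $T$ minimal among the flipped triangles containing all these holes in $P$. Suppose a sensor $u$ is interior to $T$ in $P$, with $ubc$ flipped. Since $\angle buc$ is acute, both $\angle aub$ and $\angle auc$ are obtuse. So $uab$ and $uac$ are covered, contradicting minimality.

Therefore all other sensors are outside $T$ in $P$ and interior to $T$ in $P'$. No edge crosses a side of $T$ in $P'$, so none does in $P$. The interior of $T$ in $P$ thus meets no edge, and all its points have the same winding class. Hence there is at most one bounded hole.
\end{proof}

\begin{theorem}\label{T:cech}
Let $R\in[2,\infty]$, and consider planar networks whose radio graph is connected at each time. The covered region need not be connected. Then the time-varying \v Cech complex, radio graph, and cyclic orderings determine whether an evasion path exists.
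\end{theorem}

\begin{proof}
Fix a time and two placements with the same data, and take $\gamma$ from Proposition~\ref{P:static}. By Lemma~\ref{L:dynamic}, it suffices to show that $W'(C)\equiv W(C)+\gamma$ modulo $2$. By \eqref{E:components} and the formula for $w'_Y$, this follows from
\begin{equation}\label{E:goal}
W'(C_Y)\equiv W(C_Y)+\gamma_Y\pmod2
\end{equation}
for each component $Y$, where $\gamma_Y$ is the restriction of $\gamma$. Restriction maps $W(\VR)$ onto $W(\VR_Y)$, again by \eqref{E:components}, so
\begin{equation}\label{E:known}
W'(\VR_Y)=W(\VR_Y)+\gamma_Y.
\end{equation}

Keep only the sensors and edges of $Y$, and successively delete sensors dominated in $C_Y$. They are also dominated in $\VR_Y$, so \eqref{E:goal} and \eqref{E:known} are unaffected. By Lemma~\ref{L:cechdom}, no \v Cech triangle is now flipped. We may assume $C_Y^*\neq0$. If some triangle is flipped, then Lemma~\ref{L:exception} shows that both sides of \eqref{E:goal} are the whole two-element group $C_Y^*/2C_Y^*$.

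Suppose no triangle is flipped. The signed crossings agree, so the Gabriel graph of $P$ is a plane model of $C_Y$ in both placements. Step~5 above and Lemma~\ref{L:model} give $W'(C_Y)=W(C_Y)+\eta$ for some $\eta\in C_Y^*$. On a counterclockwise triangle, the least value of a winding class is $0$ in both placements. So $\eta$ vanishes on every triangle, that is, $\eta\in\VR_Y^*$. By \eqref{E:large}, equation \eqref{E:known} also holds with $\eta$ in place of $\gamma_Y$. A finite nonempty subset of a lattice is invariant under no nonzero translation, so $\eta=\gamma_Y$.
\end{proof}

The case $R=2$ is the question posed in \cite[Section~8]{AC}, and the example given there shows that the hypothesis on $H$ cannot simply be dropped. For $R>2$ the theorem applies to disconnected covered regions with every sensor switched on. For $R=\infty$ it applies to all planar networks.

\section{Higher Dimensions}\label{S:higher}

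In $\R^d$ we replace the cyclic ordering at $v$ by the \emph{oriented matroid} of the vectors from $v$ to its neighbors. This records the sign patterns of their linear dependences and the signs of their $d\times d$ determinants. It depends only on directions, and it needs no common compass.

\begin{theorem}\label{T:higher}
Let $d\geq2$ and $R\geq4$. Suppose networks $N$ and $N'$ have the same cycle $F$, and at each time have the same connectivity graph, the same connected radio graph, and the same oriented matroids. If $N$ has a $\theta_d$-evasion path, then $N'$ has an evasion path. If their \v Cech complexes also agree, then one has an evasion path if and only if the other does.
\end{theorem}

\begin{proof}
Let $x(t)$ be a $\theta_d$-evasion path of $N$ in the first case, and an evasion path of $N$ in the second. In either case $x(t)$ avoids the simplices of $C'(t)$ drawn at the positions of $N$. So it has a winding class in $C'(t)^*$, with value $1$ on $F$. These classes are compatible with restriction to nearby times. By Lemma~\ref{L:dynamic}, it suffices to show that each is a difference of two elements of $W'(C'(t))$. Fix $t$, with placements $P$ and $P'$, and put $x=x(t)$.

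\emph{Step 1: an embedded complex in $P'$.} Enlarge the balls of $P'$ by small generic amounts, without changing their nerve. Their weighted alpha complex $L$ is a subcomplex of the weighted Delaunay triangulation, and the inclusion $L\subset C'$ is a homotopy equivalence \cite{Edelsbrunner}. We have $W'(C')\subset W'(L)$, and equality holds because the two sets have the same size.

Let $E$ be the set of edges longer than $2$ in a Euclidean minimum spanning tree of $P'$. They lie in $H$, each joins two different components of $G$, and $L\cup E$ is connected. Their closed diametral balls contain no other sensor. So for small enlargements they also belong to the triangulation, and $L\cup E$ is embedded in $P'$.

\emph{Step 2: $L$, and $L\cup\{e\}$ for each $e\in E$, are embedded in $P$.} Otherwise $P$ has a minimal affine dependence whose positive and negative supports $\sigma$ and $\tau$ are both faces. We show that $Q=\sigma\cup\tau$ is a clique of $H$.

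If $\sigma,\tau\in L$, then $Q$ has diameter at most $4\leq R$. Otherwise we may assume that $\sigma=ab\in E$, and that $a$ is not in the component of $G$ containing $\tau$. Let $y\in ab\cap\conv\tau$. For $q\in\tau$, identity \eqref{E:variance} gives
\[|yq|^2+V\leq4<|ya|^2+V.\]
Hence $|bq|\leq|by|+|yq|<|ab|\leq R$, so $\tau\cup\{b\}$ is a clique of $H$. The oriented matroid at $b$ now shows that the ray from $b$ through $a$ meets $\conv\tau$ in $P'$ as well. The segment $ab$ does not, so $a\in\conv(\tau\cup\{b\})$ in $P'$. Thus $Q$ is a clique.

For $v\in Q$, the affine dependences of $Q$ correspond to the linear dependences of the vectors from $v$ to the rest of $Q$. So $Q$ has a unique dependence in $P'$ up to scale, and its signs away from $v$ agree with those in $P$ up to a global sign. Since $|Q|\geq3$, two choices of $v$ show that all the signs agree. This contradicts Step~1.

\emph{Step 3: comparing winding numbers.} A \emph{site} is either one of the two sides of a $(d-1)$-simplex of $L$, or an edge of $L\cup E$ lying in no such simplex. Sides in $P$ and $P'$ are matched using the orientation of $\R^d$. Fix a $(d-1)$-cycle $z$ of $L$. By Steps~1 and~2, it has a well-defined winding number at each site in each placement. We claim that the difference between any two sites is the same in $P$ and $P'$. Since $L\cup E$ is connected, we may assume that the sites share a vertex $v$.

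Suppose first that the vectors from $v$ to its neighbors span $\R^d$. Extend the edge vectors of the first site at $v$ to a basis $a_1,\dots,a_d$ of neighbor vectors. For small $\varepsilon>0$ and a suitable sign, the site is represented by the points near $v$ in the direction
\[u=a_1+\varepsilon a_2+\dots+\varepsilon^{d-2}a_{d-1}\pm\varepsilon^{d-1}a_d.\]
Represent the second site likewise by $\tilde u$, with a parameter $\tilde\varepsilon\ll\varepsilon$. A determinant formed from $u$, $\tilde u$, and neighbor vectors is a polynomial in the two parameters. Each coefficient is, up to a fixed sign, a determinant of neighbor vectors. So the determinant has the same sign in $P$ and $P'$. It is nonzero if the neighbor vectors in it are independent, since $u$ and $\tilde u$ were built from bases.

Consequently, the segment from $u$ to $\tilde u$ meets the cones of the simplices of $z$ at $v$ only transversally and in their relative interiors. By Cramer's rule these crossings, with their signs, are the same in both placements. They give the difference of winding numbers.

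Suppose instead that the neighbors lie in a hyperplane through $v$; this holds in both placements or in neither. Near $v$, the winding number is constant on each side of the hyperplane. If $v$ is not a vertex of $z$, the two constants agree. Otherwise they differ, so $z$ covers a neighborhood of $v$ in the hyperplane, and every site at $v$ is a side of a simplex of $z$. The coefficient of that simplex tells which of its sides has the larger winding number, and by how much. This proves the claim.

\emph{Step 4: conclusion.} Since $w_x(F)=1$, the point $x$ lies in a bounded hole of $L$ in $P$. This hole and the unbounded hole each border a side of a $(d-1)$-simplex, and neither side is occupied by a $d$-simplex of $L$. The $d$-simplices have the same orientations in $P'$, so these two sides also border holes of $L$ in $P'$. By Step~3, $w_x-0$ is the difference of their classes in $W'(L)=W'(C')$.
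\end{proof}

\section{Conclusions}\label{S:conclusions}

In the plane, sensors that report only who is near them, and in what cyclic order, can decide exactly whether the Vietoris--Rips shadow can be evaded. This settles the evasion problem for such sensors up to the factor $2/\sqrt3$, which cannot be reduced. The covered region need not be connected as long as the radio graph is. Under the same hypothesis the \v Cech complex gives an exact answer, although we have proved a running time bound only for Theorem~\ref{T:main}.

The results in dimension $d\geq3$ are less complete. Theorem~\ref{T:higher} gives a factor below $\sqrt2$ in every dimension, but it requires $R\geq4$, and we have not shown that its constant is best possible.

\begin{question}
For $d\geq3$, does the first assertion of Theorem~\ref{T:higher} hold for every $R\geq2$? Is $\theta_d$ the optimal constant?
\end{question}

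\end{document}
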